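# An elementary proof of finiteness for equifocal hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Qian and Tang proved that a simply connected compact symmetric space contains only finitely many diffeomorphism types of curvature-adapted equifocal hypersurfaces. We give a short proof that starts from the definition and uses only textbook facts. It needs neither symmetry nor curvature-adaptedness, and it bounds the number of ambient isotopy classes explicitly. In place of a compactness theorem for manifolds or submanifolds, we interpolate linearly between two signed distance functions.

## 1. Introduction

Throughout, $N$ is a closed simply connected Riemannian manifold of dimension $n+1\ge 2$, and $\kappa>0$ is an upper bound for its sectional curvature.

Let $\iota:M\to N$ be an immersion of a closed connected $n$-manifold with a unit normal field $\nu$. Put
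$$\eta(x,t)=\eta_t(x)=\gamma_x(t)=\exp(t\nu(x)).$$
The hypersurface is **equifocal** if each map $\eta_t:M\to N$ has constant rank. We call $t$ a **focal time** if this rank is less than $n$.

By the Gauss lemma, $\dot\gamma_x(t)\perp d\eta_t(T_xM)$. So the multiplicity of $\gamma_x(t)$ as a focal point is $\dim\ker (d\eta_t)_x$, and in a symmetric space our definition is that of Terng and Thorbergsson [TT].

As is implicit in [TT] and [GQT], a multiple cover is identified with the hypersurface it covers. Precisely, if $(\iota,\nu)$ factors through a covering $M\to M'$ of degree greater than one, we replace $M$ by $M'$. This keeps the image and at least halves the volume. The volume is bounded below by the $n$-dimensional measure of the image, so the process stops. We therefore assume:

$(\ast)$ *The pair $(\iota,\nu)$ does not factor through a covering of degree greater than one.*

This is automatic for embeddings. Conversely, Lemma 1 shows that it forces an equifocal immersion to be an embedding.

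**Theorem.** *There are only finitely many ambient isotopy classes of equifocal hypersurfaces in $N$, and hence only finitely many diffeomorphism types. If $N$ is covered by $k$ open balls of radius $\pi/(4n\sqrt\kappa)$, there are at most $2^k$ classes.*

Taking $N$ symmetric gives both finiteness theorems of [GQT]: the one for curvature-adapted equifocal hypersurfaces in any rank, and the one for all equifocal hypersurfaces in rank one.

### Previous results

Ge, Qian and Tang [GQT] start from the structure theorem [TT, Theorem 1.6], which rests on isoparametric submanifolds of Hilbert space. They bound the distance between the two focal submanifolds from below. This uses a root space computation in the curvature-adapted case and an index formula of Thorbergsson in rank one. They then bound the volume and second fundamental form of a parallel hypersurface, and apply Corlette's finiteness theorem for immersions [C].

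The strongest result I know is due to Krannich, Lytchak and Radeschi [KLR, Theorem 1.1]. They consider closed manifolds of fixed dimension with finite fundamental group and bounds on curvature, volume and diameter. These carry only finitely many isoparametric, or even transnormal, foliations up to foliated diffeomorphism (foliated homeomorphism in dimension five). The proof uses Cheeger–Gromov compactness, the theory of submetries, and results on homeomorphism and diffeomorphism groups.

They also bound the distance between the focal submanifolds without any symmetry assumption [KLR, Proposition 3.2], using Lytchak's index estimate [L]. The shortest route I can assemble from the literature is therefore:

1. the structure theorem of [TT];
2. the distance bound of [KLR];
3. Corlette's theorem, or Durumeric's $C^1$-compactness and isotopy finiteness theorem for submanifolds with normal injectivity radius bounded below [D].

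In particular, removing curvature-adaptedness is not new.

### What is new

The contribution is the proof, together with the bound $2^k$ that it yields. None of the results above is used.

The main simplification is Lemma 3, which replaces step 3. It rests on the fact that a convex combination of two unit vectors vanishes only if they are opposite. No volume estimate, second fundamental form estimate or limit submanifold is needed.

Steps 1 and 2 are replaced by short direct arguments, Lemmas 1 and 2. The facts they establish are essentially known. See [TT] and [T] for the first, and [L] and [KLR] for the second. The idea of bounding the distance by counting focal points is already in [GQT]. The flow in Lemma 3 is the usual homotopy method, as in [M]. Isotopies obtained from closeness of distance functions also occur in Euclidean shape reconstruction [CCL].

Our tools are the constant rank and tubular neighbourhood theorems, the Gauss lemma, the Jacobi equation and Wirtinger's inequality. We also use that a local isometry from a complete manifold to a connected one is a covering.

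## 2. The parallel hypersurfaces form an embedded collar

Fix an equifocal hypersurface $M$. Its focal times form a closed set not containing $0$. Let $(a,b)$ be the largest open interval around $0$ without focal times. By the Gauss lemma, $\eta$ is a local diffeomorphism on $M\times(a,b)$.

**Lemma 1.**

1. *The numbers $a,b$ are finite, and every element of $a+(b-a)\mathbb Z$ is a focal time.*
2. *The map $\eta$ embeds $M\times(a,b)$ as an open subset of $N$. The coordinate $t$ on this subset extends to a $1$-Lipschitz function $\tau:N\to[a,b]$ that takes only the values $a,b$ on the complement.*

*Proof.* We cap off the finite ends of $M\times(a,b)$ and show that the result covers $N$.

*The focal manifold.* Suppose $b<\infty$, and let $F$ be a connected component of a fibre $\eta_b^{-1}(q)$. By the constant rank theorem, $F$ is a compact submanifold, and near each $x\in F$ the map $\eta_b$ is a submersion onto a submanifold through $q$. The germ of this submanifold at $q$ is locally constant in $x\in F$, hence constant. So near $F$, the map $\eta_b$ is a submersion to a single submanifold $P$.

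Pair $\eta_b$ with a tubular retraction onto $F$. After shrinking $P$, this identifies an arbitrarily small neighbourhood of $F$ with $F\times P$, and $\eta_b$ with the projection to $P$. Each slice $F\times\{p\}$ is compact, connected and open in its fibre, so it is a component of that fibre. The sets $P$ are therefore charts that make the space $B$ of fibre components a closed connected manifold. The map $\eta_b$ induces an immersion $B\to N$, of codimension at least two because $b$ is a focal time.

*The cap.* Let $E$ be the normal bundle of this immersion. Its unit sphere bundle $S$ is a closed connected $n$-manifold. By the Gauss lemma, $\sigma(x)=-\dot\gamma_x(b)$ defines a smooth map $\sigma:M\to S$ over $B$, and
$$\exp(s\sigma(x))=\gamma_x(b-s)\qquad(s\in\mathbb R).\tag{1}$$
Taking the value and the derivative at $s=b$ shows that $(\iota,\nu)$ factors smoothly through $\sigma$. Since $\iota$ is an immersion, so is $\sigma$. Hence $\sigma$ is a covering, and by $(\ast)$ it is a diffeomorphism.

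The antipodal map of $S$ thus corresponds to a diffeomorphism $j$ of $M$, and (1) gives $\eta_{b+s}=\eta_{b-s}\circ j$. So the set of focal times is symmetric about $b$.

Identify $M\times(0,b)$ with $\{e\in E:0<|e|<b\}$ by $(x,t)\mapsto(b-t)\sigma(x)$, and fill in the zero section. By (1), $\eta$ becomes the normal exponential map of $B$. This is a local diffeomorphism along the zero section too.

*The covering.* Cap off each finite end of $M\times(a,b)$ in this way, treating $a$ by reversing $\nu$. We obtain a connected manifold $X$ and a local diffeomorphism $\eta:X\to N$. Give $X$ the pulled-back metric.

The coordinate $t$ extends to a continuous proper function $\tau:X\to\mathbb R$, equal to $a$ or $b$ on the added zero sections. By the Gauss lemma, $|\nabla\tau|=1$ on $\{a<\tau<b\}$. Any path between two different levels of $\tau$ has a subpath between the same levels whose interior lies in this set. Hence $\tau$ is $1$-Lipschitz.

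Since $\tau$ is proper and Lipschitz, closed bounded subsets of $X$ are compact. So $X$ is complete and $\eta$ is a covering. As $N$ is simply connected, $\eta$ is an isometry. In particular $X$ is compact, so $a$ and $b$ are finite, and part 2 follows.

Finally, the set of focal times contains $a$ and $b$ and is symmetric about both. It therefore contains $a+(b-a)\mathbb Z$. ∎

## 3. The collar is wide

**Lemma 2.** $\;b-a\ge \dfrac{\pi}{n\sqrt\kappa}$.

*Proof.* Fix $x\in M$ and write $\gamma=\gamma_x$. The fields $t\mapsto d\eta_t(\xi)$, for $\xi\in T_xM$, form an $n$-dimensional space $\Lambda$ of Jacobi fields along $\gamma$. For $J,K\in\Lambda$ we have
$$\langle J',K\rangle=\langle J,K'\rangle.\tag{2}$$
Indeed, the difference is constant by the Jacobi equation, and it vanishes at $t=0$ because the shape operator is symmetric.

By Lemma 1, at each of the $n+1$ times $t_i=a+i(b-a)$, $0\le i\le n$, some nonzero field of $\Lambda$ vanishes. These $n+1$ fields are linearly dependent. Absorbing the coefficients of a relation, we get $J_0,\dots,J_n\in\Lambda$, not all zero, with
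$$J_i(t_i)=0,\qquad J_0+\dots+J_n=0.$$

Define a field $Y$ on $[t_0,t_n]$ by
$$Y=J_0+\dots+J_i\quad\text{on }[t_i,t_{i+1}],\qquad 0\le i<n.$$
It is continuous and vanishes at $t_0$ and $t_n$. It is not identically zero, because the first nonzero $J_i$ has $i<n$ and equals $Y$ on $[t_i,t_{i+1}]$.

At an interior time $t_i$, the derivative $Y'$ jumps by $J_i'(t_i)$. This vector is orthogonal to $Y(t_i)$, by (2) and $J_i(t_i)=0$. So $\langle Y,Y'\rangle$ is continuous and vanishes at both ends. Integrating its derivative over $[t_0,t_n]$ gives
$$\int|Y'|^2=\int\langle R(Y,\dot\gamma)\dot\gamma,Y\rangle\le\kappa\int|Y|^2 .$$
Wirtinger's inequality, applied in a parallel orthonormal frame, gives
$$\int|Y'|^2\ge\frac{\pi^2}{(t_n-t_0)^2}\int|Y|^2.$$
Hence $n(b-a)=t_n-t_0\ge\pi/\sqrt\kappa$. ∎

Put
$$r=\frac{\pi}{2n\sqrt\kappa},\qquad c=\frac{a+b}2,\qquad u_M=\max\{-r,\min\{r,\tau-c\}\}.$$
The number $r$ does not depend on $M$, and $(c-r,c+r)\subset(a,b)$ by Lemma 2. On the collar, $\nabla\tau$ is the velocity field of the geodesics $\gamma_x$. So $u=u_M$ has the following properties.

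**(A)** The function $u:N\to[-r,r]$ is $1$-Lipschitz.

**(B)** If $|u(p)|<r$, then $u$ is smooth near $p$, $|\nabla u(p)|=1$, and
$$u\big(\exp_p(t\nabla u(p))\big)=u(p)+t\qquad\text{whenever }|u(p)+t|\le r.$$

Moreover, $M$ is ambient isotopic to $u_M^{-1}(0)=\eta_c(M)$. To see this, use the flow of $h(\tau)\nabla\tau$, where $h$ is smooth, has compact support in $(a,b)$, and equals $1$ between $0$ and $c$.

## 4. Close functions have isotopic zero sets

**Lemma 3.** *If $u$ and $v$ satisfy (A) and (B), and $|u-v|<r$ everywhere, then $u^{-1}(0)$ and $v^{-1}(0)$ are ambient isotopic.*

*Proof.* Let $w_s=(1-s)u+sv$ for $s\in[0,1]$, and suppose $w_s(p)=0$. Then $u(p)v(p)\le0$, so
$$|u(p)|+|v(p)|=|u(p)-v(p)|<r.$$
Thus $u$ and $v$ are smooth near $p$, with unit gradients.

Suppose also that $\nabla w_s(p)=0$. Then $s=\frac12$ and $\nabla v(p)=-\nabla u(p)$, and hence $v(p)=-u(p)$. At the point $q=\exp_p\big((r-u(p))\nabla u(p)\big)$, property (B) gives $u(q)=r$ and $v(q)=-r$. This contradicts $|u-v|<r$.

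So the compact set $W=\{(p,s):w_s(p)=0\}$ lies in the open subset of $N\times[0,1]$ where $|u|,|v|<r$ and $\nabla w_s\ne0$. Choose a smooth function $\chi$ supported in that subset and equal to $1$ near $W$. Consider the smooth time-dependent vector field
$$Z_s=\chi\,(u-v)\,\frac{\nabla w_s}{|\nabla w_s|^2}.$$
Near $W$, an integral curve $p(s)$ satisfies
$$\frac{d}{ds}\,w_s(p(s))=v-u+\langle\nabla w_s,Z_s\rangle=0.$$
The set of $s$ with $(p(s),s)\in W$ is therefore open and closed in $[0,1]$. So the flow of $Z$ carries $u^{-1}(0)$ onto $v^{-1}(0)$. ∎

## 5. Proof of the Theorem

By (A) and the Arzelà–Ascoli theorem, the functions $u_M$ can be divided into finitely many sets of diameter less than $r$ in the supremum norm. By Lemma 3, each set accounts for a single ambient isotopy class. This proves finiteness.

For the explicit bound, let the open balls of radius $r/2=\pi/(4n\sqrt\kappa)$ about $p_1,\dots,p_k$ cover $N$. Label each $M$ by the set
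$$\{i:u_M(p_i)>0\}\subset\{1,\dots,k\}.$$
There are at most $2^k$ labels. By Lemma 3, it suffices to show that two functions $u=u_M$ and $v=u_{M'}$ with the same label satisfy $|u-v|<r$.

Suppose not. After exchanging $u$ and $v$ if necessary, $u(p)-v(p)\ge r$ at some point $p$. By (A), $u(p)\ge0\ge v(p)$. Using (A) and (B), we find a point $q$ with $u(q)\ge r/2$ and $v(q)\le-r/2$:

- If $u(p)<r/2$, follow the geodesic from $p$ in the direction $\nabla u(p)$ for time $r/2-u(p)$.
- If $v(p)>-r/2$, follow the geodesic from $p$ in the direction $-\nabla v(p)$ for time $r/2+v(p)$.
- Otherwise take $q=p$.

Some $p_i$ is at distance less than $r/2$ from $q$. By (A), $u(p_i)>0>v(p_i)$, so the labels differ. This contradiction completes the proof. ∎
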